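\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The algebraic degree in semidefinite programming]{A Pfaffian formula and uniform asymptotics for the algebraic degree in semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

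\begin{abstract}
We show that all algebraic degrees of semidefinite programs with $(n\times n)$-matrices are coefficients of a single Pfaffian. We then determine each of them, in the whole Pataki range, up to a factor polynomial in $n$.
\end{abstract}
\maketitle

\section{The size of the algebraic degree}

Consider the locus of rank at most $r$ in a general linear space $\PP^m$ of symmetric $(n\times n)$-matrices. We write $\delta(m,n,r)$ for the degree of its dual variety if that is a hypersurface, and put $\delta(m,n,r)=0$ otherwise. By \cite{NRS}, this is the algebraic degree of a rank $r$ optimum of a generic semidefinite program. Throughout, $n\ge2$, $s=n-r$ and $N=\binom{n+1}2$. With the convention $\delta(0,n,n)=\delta(N,n,0)=1$, the degree is nonzero exactly in the Pataki range
$$\binom{s+1}2\le m\le N-\binom{r+1}2 .$$

Graf von Bothmer and Ranestad \cite{BR} proved that
\begin{equation}\label{BR}
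\delta(m,n,r)=\sum_I\psi_I\psi_{I^c},
\end{equation}
summed over the subsets $I\subset\{1,\dots,n\}$ with $s$ elements and sum $m$. Here $\psi_i=\psi_{0,i}=2^{i-1}$ and $\psi_{i,j}=\sum_{k=i}^{j-1}\binom{i+j-2}k$ for $0<i<j$. The number $\psi_I$ is the Pfaffian of the $\psi_{i,j}$ with indices in $I$ or in $I\cup\{0\}$, whichever has even size. Other exact formulas are in \cite{H,HGV,MMMSV}, and \cite{MMMSV} shows that $\delta$ is a polynomial in $n$ when $m$ and $s$ are fixed.

When $r$ and $s$ are both proportional to $n$, these formulas have exponentially many terms in general, and the size of $\delta$ is not apparent from them. Fawzi and Safey El Din \cite{FS} showed that the largest degree lies between $2^{n^2/20}$ and $2^{n^2}$ for large even $n$. They asked for an asymptotic analysis, and conjectured that $\delta=2^{\Omega(n^2)}$ for all admissible $r$ when $m\approx\binom{n/2+1}2$.

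We first replace the sums \eqref{BR} by one Pfaffian. For $0<i<j$ let
$$\Psi_{i,j}=\bigl(1-u^2(-v)^{i+j}\bigr)\psi_{i,j}+u\bigl((-v)^j-(-v)^i\bigr)\psi_i\psi_j,$$
and let $\Psi_{0,j}=\bigl(1-u(-v)^j\bigr)\psi_j$.

\begin{theorem}\label{pf}
We have
$$\sum_{m,r}\delta(m,n,r)\,u^{n-r}v^m=\Pf(\Psi_{i,j}),$$
with indices $1,\dots,n$ for even $n$ and $0,\dots,n$ for odd $n$. In particular $\delta(m,n,r)$ can be computed in time polynomial in $n$.
\end{theorem}

Our main result involves two functions $A(\sigma,a)$ and $B(\sigma,a)$ on $(0,1)^2$. Write $b=1-a$. On the diagonal they are
$$A(a,a)=\frac{\pi ab}{\sin\pi a},\qquad
B(a,a)=\frac{2\,\Gamma(1+\frac a2)\Gamma(1+\frac b2)}{\Gamma(\frac{1+a}2)\Gamma(\frac{1+b}2)}.$$
Off the diagonal we use the theta functions with parameter $t>0$,
$$\Theta(w)=\sum_{k\in\Z+\frac12}e^{-2tk^2+2kw},\qquad H(w)=\sum_{k\in\Z+\frac12}(-1)^{k-\frac12}e^{-2tk^2+2kw},$$
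and $g=\log\Theta$. For $\sigma<a$ there is, as we shall see, a unique pair $0<y<t$ with
\begin{equation}\label{ty}
g'(y)=a,\qquad g'''(y)=2(\sigma-a)g''(y).
\end{equation}
Put $z(w)=4ab(a-\sigma)/(g''(w)-g''(y))$ and $\rho(w)=\im g'(w)/(ab)$, and define
$$A(\sigma,a)=\frac{2ab\,H'(0)}{g''(y)H(2y)}\,e^{4\sigma y-2\sigma^2t},\qquad
\log B(\sigma,a)=1-\frac1{2\pi}\int\rho\log\rho\,|dz|,$$
where $w$ runs through the segments $[0,i\pi/2]$ and $[t,t+i\pi/2]$. For $\sigma>a$ both functions are defined by invariance under $(\sigma,a)\mapsto(1-\sigma,1-a)$.

\begin{theorem}\label{main}
For all $n$, all $0<r<n$ and all $m$ in the Pataki range,
$$\delta(m,n,r)=n^{O(1)}\min_{n^{-2}\le a\le1-n^{-2}}\ \frac{A(s/n,a)^{n^2/2}\,B(s/n,a)^{n/2}}{a^m(1-a)^{N-m}}.$$
\end{theorem}

Here $n^{O(1)}$ is a factor between $n^{-C}$ and $n^C$. All constants $c,C>0$ and all implied constants in this note are absolute, unless we say otherwise. We do not determine the polynomial factor itself.

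Let $\phi(n,m)$ be the number of smooth quadrics in $\PP^{n-1}$ through $N-m$ general points and tangent to $m-1$ general hyperplanes. It is also the maximum likelihood degree of a generic linear concentration model \cite{MMMSV}.

\begin{cor}\label{cor}
\begin{enumerate}
\item Both $\max_{m,r}\delta(m,n,r)$ and $\sum_{m,r}\delta(m,n,r)$ equal
$$n^{O(1)}\Bigl(\frac\pi2\Bigr)^{n^2/2}\Bigl(\frac{\Gamma(1/4)}{2\,\Gamma(3/4)}\Bigr)^n .$$
\item For $1\le m\le N$, both $\sum_r\delta(m,n,r)$ and $\phi(n,m)$ equal
$$n^{O(1)}\min_{n^{-2}\le a\le1-n^{-2}}\ \frac{A(a,a)^{n^2/2}\,B(a,a)^{n/2}}{a^m(1-a)^{N-m}}.$$
\end{enumerate}
\end{cor}

So the exponent that \cite{FS} places between $1/20$ and $1$ is $\frac12\log_2\frac\pi2=0.3257\ldots$. The conjecture of \cite{FS} needs much less, and is settled in Lemma \ref{lc}.

\section{The bidegree as an integral}

For $a,b>0$ let $D_r=\sum_m\delta(m,n,r)a^mb^{N-m}$. This is the bidegree of the conormal variety of the matrices of rank at most $r$. Put
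$$V(x)=-\frac{x}{2a}\quad(x\le0),\qquad V(x)=\frac x{2b}\quad(x\ge0).$$
Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $W_s=\{x_1<\dots<x_s<0<x_{s+1}<\dots<x_n\}$.

\begin{proposition}\label{int}
$\displaystyle D_r=\frac1{2^n\prod_{j<n}j!}\int_{W_s}\Delta(x)\,e^{-\sum V(x_i)}\,dx$.
\end{proposition}

\begin{proof}
De Bruijn's formula \cite{dB} says that $\int_{x_1<\dots<x_k}\det(f_i(x_j))\,dx$ is the Pfaffian of the numbers $\iint\sgn(x'-x)f_i(x)f_j(x')$, bordered by the $\int f_j$ if $k$ is odd. Take $f_i(x)=x^{i-1}e^{-x/2}/(2(i-1)!)$ on $x>0$. Then $\int f_i=\psi_i$, and $f_i/\psi_i$ is the density of the $i$-th arrival in a Poisson process. Comparing two independent such processes gives, for $i<j$,
$$\iint\sgn(x'-x)f_i(x)f_j(x')=\frac12\sum_{k=i}^{j-1}\binom{i+j-1}k=\psi_{i,j}.$$
Hence
\begin{equation}\label{psi}
\psi_I=\int_{0<x_1<\dots<x_{|I|}}\det\bigl(f_i(x_j)\bigr)_{i\in I}\,dx .
\end{equation}
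Expand $\Delta(x)=\det(x_j^{i-1})$ along the $s$ negative variables. Changing their signs and reversing their order cancels the sign in the Laplace expansion. By \eqref{psi}, a set $I$ of rows with sum $m$ contributes $\psi_I\psi_{I^c}a^mb^{N-m}$. Now apply \eqref{BR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pf}]
Extend $f_i$ to $x<0$ by $ux^{i-1}e^{x/(2v)}/(2(i-1)!)$. By Proposition \ref{int} with $(a,b)=(v,1)$, the generating function is the integral of $\det(f_i(x_j))$ over $x_1<\dots<x_n$. Splitting de Bruijn's integrals according to the signs of the variables gives the entries $\Psi_{i,j}$. The coefficients are found by interpolation from $(n+1)(N+1)$ Pfaffians of integer matrices.
\end{proof}

Proposition \ref{int} is in the spirit of Brion's degree formula for spherical varieties \cite{Br}. The same integral with a Gaussian weight occurs in the study of random semidefinite programs \cite{AB}. For $a=b$ the sum of our integrals over $s$ is essentially the volume of the nuclear norm ball, whose leading exponential order is in \cite{KPT}. With $\Delta^2$ in place of $\Delta$, the sum over $s$ is analysed in \cite{BB}. Finer expansions for smoother potentials, including an entropy term like our $\log B$, are in \cite{BG,So}.

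From now on $a+b=1$. The next lemma recovers $\delta$ from $D_r$.

\begin{lemma}\label{lc}
Let $0<r<n$ and let $m$ be in the Pataki range. Then
$$\delta(m,n,r)\le\min_{n^{-2}\le a\le1-n^{-2}}\frac{D_r}{a^mb^{N-m}}\le(N+1)\,\delta(m,n,r).$$
Moreover $\delta(m,n,r)\ge(3/2)^{\min(r,s)^2/2}$.
\end{lemma}

\begin{proof}
On the irreducible conormal variety, $\delta(m,n,r)$ is the intersection number $H_1^{m-1}H_2^{N-m-1}$ of two nef classes \cite{NRS,BR}. By the Khovanskii--Teissier inequalities \cite[\S1.6]{La} it is log-concave in $m$. The ratio of the second nonzero term to the first is
$$\frac{\psi_{1,\dots,s-1,s+1}}{\psi_{1,\dots,s}}\cdot\frac{\psi_{s,s+2,\dots,n}}{\psi_{s+1,\dots,n}}=(s+1)\cdot\frac r2 .$$
Indeed, by \eqref{psi} the two quotients are the means of $\frac1s\sum x_j$ and of $s\sum1/x_j$ with respect to the integrands of the denominators. These are found by scaling and by translating the variables. By the symmetry $I\leftrightarrow I^c$ and log-concavity, all ratios of consecutive nonzero terms lie between $1/(n^2-1)$ and $n^2-1$. So for some $a$ in the given interval the $m$-th term of $D_r$ is the largest one. This proves the first claim.

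The smallest nonzero $\delta(m,n,r)$ is the first or the last. The first is $\prod_{0\le i\le j<s}\frac{r+i+j+1}{i+j+1}$ by the formula of Harris and Tu, in the form given in \cite[Appendix A]{FS}. The last is the same with $r$ and $s$ exchanged. The factors with $j<\min(r,s)$ are at least $3/2$.
\end{proof}

If $m/N$ stays away from $0$ and $1$, the Pataki inequalities force $\min(r,s)=\Omega(n)$. This proves the conjecture of \cite{FS}.

\section{An equilibrium measure on two intervals}

For signed measures we write
$$\En(\nu,\nu')=-\iint_{x\ne x'}\log|x-x'|\,d\nu(x)\,d\nu'(x'),\qquad\En(\nu)=\En(\nu,\nu).$$
The unit mass at $x$ is denoted $[x]$, and densities are identified with measures. We use two standard facts about a compactly supported $\nu$ of total mass zero and finite energy, without atoms. If $\nu$ lives on $\R$ and has distribution function $F$, and respectively if $f$ is bounded and Lipschitz on $\C$, then
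\begin{equation}\label{energy}
\En(\nu)=\frac12\iint_{\R^2}\Bigl(\frac{F(x)-F(x')}{x-x'}\Bigr)^2,\qquad
\nu(f)^2\le\En(\nu)\cdot\frac1{2\pi}\int_\C|\nabla f|^2 .
\end{equation}

\begin{proposition}\label{eq}
For $0<\sigma,a<1$ there is a probability density $\mu$ with the following properties. Put $G(z)=\int\frac{\mu(x)dx}{z-x}$ and $U(z)=\int\log|z-x|\,\mu(x)dx$.
\begin{enumerate}
\item The support $S$ is the union of two intervals $S_-\subset(-\infty,0]$ and $S_+\subset[0,\infty)$, of masses $\sigma_-=\sigma$ and $\sigma_+=1-\sigma$, and $0\in S$.
\item $G$ is injective on $\C\setminus S$ and tends to $\infty$ at $0$. On $S\setminus\{0\}$ it has the continuous boundary values $V'\mp i\pi\mu$.
\item There are constants $\ell_\pm$ such that the function $\zeta$, equal to $V+\ell_\pm-U$ on $\pm x>0$, vanishes on $S$. On $\R\setminus S$ we have $\zeta>0$ and $\zeta'\ne0$. If $\sigma=a$, then $\ell_-=\ell_+$.
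\item $\mu(V)=\frac12$, $\ \log A=1+\sigma_-\ell_-+\sigma_+\ell_+$, and $\log B=1-\int\mu\log(2\pi\mu)$.
\item The lengths satisfy $|S_-|\ge a\sigma_-$ and $|S_+|\ge b\sigma_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
By reflection we may assume $\sigma\le a$. Let first $\sigma<a$.

Up to an additive constant, $-g''$ is the Weierstrass function with periods $2t$, $i\pi$ and a pole at $i\pi/2$. So $g''$ maps the rectangle $R=\{0<\re w<t,\ 0<\im w<\pi/2\}$ conformally onto the lower half plane. It decreases from $+\infty$ to $-\infty$ along the path $i\pi/2\to0\to t\to t+i\pi/2\to i\pi/2$. The series for $\Theta$ shows that $g'$ is real on the horizontal sides, and that $\re g'$ is $0$ on the left side and $1$ on the right side. In particular $g'(t)=g'(t+i\pi/2)=1$, so the change of sign of $g''$ occurs on the right side. It follows that $g'$ increases from $0$ to $1$ on the bottom, that $g'>1$ on the top, and that $\im g'>0$ on the open vertical sides. Since $\im g''<0$ on the convex set $R$, the function $g'$ is injective there and has positive imaginary part.

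For each $t$ there is thus one $y\in(0,t)$ with $g'(y)=a$. As $t\to\infty$ we have $g'\to\tanh$, so $g'''(y)/g''(y)\to-2a$. By Poisson summation, $\Theta(w)$ is proportional to $e^{w^2/2t}\sum_{j\in\Z}(-1)^je^{-\pi^2j^2/2t}\cos(\pi jw/t)$, so this ratio tends to $0$ as $t\to0$. Hence \eqref{ty} has a solution.

The function $z(w)$ maps $R$ conformally onto the upper half plane. Define
$$G(z(w))=\frac{a-g'(w)}{2ab}.$$
Then $\im G<0$, $G\sim1/z$ at infinity, and $G=O(|z|^{-1/2})$ at $0$. So $G$ is the Cauchy transform of a probability density, given by $2\pi\mu=\rho$. The intervals $S_+$ and $S_-$ are the images of the left and right sides. Injectivity extends to $\C\setminus S$ by reflection and the open mapping theorem. Since $\zeta'=V'-\re G$, the boundary values of $g'$ give (2) and (3).

The addition formula says that $g''(w)-g''(y)$ is a constant multiple of $H(y+w)H(y-w)/(\Theta(w)\Theta(y))^2$. Its logarithmic derivative in $y$ gives
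$$z\,dG=\Bigl(2\sigma-\frac{H'}H(y+w)-\frac{H'}H(y-w)\Bigr)dw,$$
and therefore
$$\int\log(z-x)\mu(x)dx=zG-2\sigma w+\log\frac{H(y+w)}{H(y-w)}+\ell_+ .$$
By the product formula for $H$, the argument of $H(y\pm w)$ changes by $\pm\pi/2$ along the left side. So the imaginary part at $w=i\pi/2$ shows that $S_+$ has mass $1-\sigma$. Letting $w\to y$, and then setting $w=t$ and using $H(t+y)=e^{2y}H(t-y)$, we get
$$\ell_+=-1+2\sigma y+\log\frac{2abH'(0)}{g''(y)H(2y)},\qquad\ell_-=\ell_++2y-2\sigma t.$$
This is the formula for $A$. The formula for $B$ is its definition.

For $\sigma=a$ (compare \cite{BB}) we use the half strip $0<\re w<\pi$, $\im w>0$, and
$$z=\frac{2\pi ab\sin\pi a}{\cos w-\cos\pi a},\qquad G=\frac{a-w/\pi}{2ab}.$$
Now $\int\log(z-x)\mu(x)dx=zG+\log\frac{\sin((\pi a+w)/2)}{\sin((\pi a-w)/2)}+\ell_+$. As before, $S_+$ has mass $b$ and $\ell_\pm=\log(\pi ab/\sin\pi a)-1$. On $S_\pm$ we have $2\pi\mu=\theta/(\pi ab)$ and $|x|=2\pi ab\sin\pi a/(\cosh\theta\mp\cos\pi a)$, where $\theta=\im w$. Integration by parts gives
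$$1-\int\mu\log(2\pi\mu)=\log(\pi ab)-\sum_\pm\frac{\sin\pi a}\pi\int_0^\infty\frac{\log\theta\,d\theta}{\cosh\theta\pm\cos\pi a}.$$
By Malmsten's integral \cite[4.371]{GR}, the summand with the plus sign is $\log\bigl((2\pi)^a\Gamma(\frac{1+a}2)/\Gamma(\frac b2)\bigr)$. The other has $a$ and $b$ exchanged. The total is $\log B(a,a)$.

In both cases, let $\mu'$ be another density with the same masses on the two half lines. Passing from $\mu$ to $\mu'$ increases $\frac12\En(\mu)+\mu(V)$ by $\frac12\En(\mu'-\mu)+\mu'(\zeta)$, so $\mu$ is the unique minimizer. The cross ratio of the endpoints determines $t$, so the solution of \eqref{ty} is unique. Dilating $\mu$ gives $\mu(V)=\frac12$. If we dilate only its part on $S_+$, by a factor $\lambda>1$ about the left endpoint, we get $\frac12\sigma_+^2\log\lambda\le(\lambda-1)\sigma_+|S_+|/(2b)$. Letting $\lambda\to1$, and arguing likewise for $S_-$, proves (5).
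\end{proof}

\section{A Gaussian bound on an interval}

We will compare the points in each of $S_\pm$ with a fixed model. Let $\omega(u)=1/(\pi\sqrt{1-u^2})$. Choose random points $-1<u_1<\dots<u_k<1$ with density
$$c_k^{-1}\,2^{k^2/2}\,\Delta(u)\prod\omega(u_i)^{1/2}.$$
Selberg's integral and the duplication formula give
$$\frac{c_{k+1}}{c_k}=\sqrt2\,\frac{\Gamma(k/2+3/4)}{\Gamma(k/2+5/4)}=\frac2{\sqrt{k+1}}\bigl(1+O((k+1)^{-2})\bigr),$$
so that
\begin{equation}\label{ck}
c_k\asymp2^k/\sqrt{k!}.
\end{equation}
Put $u=\tanh(\xi/2)$. Let $h(\xi)$ be the distribution function of $\nu=\sum[u_i]-k\omega$. It is a random element of $L^2(\R,d\xi)$, whose norm we denote by $|\cdot|$. By \eqref{energy}, the energy of a measure with distribution function $v(\xi)$ is
$$\|v\|^2=|v|^2+\frac18\iint\frac{(v(\xi)-v(\xi'))^2}{\sinh^2((\xi-\xi')/2)}\,d\xi\,d\xi'.$$
This is a translation invariant norm on the Sobolev space $\HH=H^{1/2}(\R)$, in which $C_c^\infty$ is dense. For $\varphi\in L^2$ let $\|\varphi\|_*=\sup_{\|v\|\le1}\langle\varphi,v\rangle\le|\varphi|$.

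\begin{lemma}\label{sub}
$\EE\,e^{\langle\varphi,h\rangle}\le Ce^{\|\varphi\|_*^2/2}$ for all $k$ and all $\varphi\in L^2$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $\varphi\in C_c^\infty$. Then $\langle\varphi,h\rangle=\sum F(u_i)$ for a smooth function $F(\cos\theta)=\sum_{j\ge1}F_j\cos j\theta$. Testing against the measure $\sum jF_j\cos(j\theta)\,\omega$ shows that $\|\varphi\|_*^2\ge\frac12\sum jF_j^2$.

Let $Z=\int\Delta(u)\prod(e^F\omega^{1/2})(u_i)\,du$; all integrals in this proof are over increasing tuples. For $u_1<\dots<u_{2k}$ we have the superposition identity \cite{FR}
$$\sum_{|J|=k}\Delta(u_J)\Delta(u_{J^c})=2^k\Delta(u_1,u_3,\dots)\Delta(u_2,u_4,\dots).$$
So $2^{-k}Z^2$ is the integral of $\Delta(x)\Delta(x')\prod(e^F\omega^{1/2})(x_i)(e^F\omega^{1/2})(x_i')$ over $x_1<x_1'<\dots<x_k<x_k'$. Apply the Cauchy--Schwarz inequality for the measure $\Delta(x)\Delta(x')\,dx\,dx'$. The integral of $\Delta(x')$ over $x'$ is $\Delta(x)\prod(1-x_i)/k!$, and the integral of $\Delta(x)$ over $x$ is $\Delta(x')\prod(1+x_i')/k!$. Thus
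$$Z^2\le\frac{2^k}{k!}\sqrt{Z_+Z_-},\qquad Z_\pm=\int\Delta(x)^2\prod(1\pm x_i)\,e^{2F(x_i)}\omega(x_i)\,dx.$$
The Toeplitz determinant of order $2k$ with symbol $e^{2F(\cos\theta)}$ equals $4^{k(k-1)}Z_+Z_-$, as one sees in the basis $\cos(j+\frac12)\theta$, $\sin(j+\frac12)\theta$, $0\le j<k$. Since $F(\cos\theta)$ is real with mean zero, the Toeplitz determinants increase with their order to the strong Szeg\H o limit $\exp\sum jF_j^2$ \cite[Chapter 6]{Si}. Hence $2^{k^2/2}Z\le(2^k/\sqrt{k!})\exp(\frac14\sum jF_j^2)$, and \eqref{ck} finishes the proof.
\end{proof}

From now on $h=(h_-,h_+)$ consists of two independent such functions, with $k_-$ and $k_+$ points. All function spaces are taken on two disjoint copies of $\R$. Lemma \ref{sub} still holds. We extend it to quadratic functions by Gaussian linearization, a device used for related integrals in \cite{Sh,J}.

For a bounded quadratic form $Q$ on $L^2$, let $\lambda_j(Q)$ be the infimum of the $\lambda\ge0$ such that $Q(v)\le\lambda\|v\|^2$ on a subspace of $\HH$ of codimension less than $j$.

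\begin{lemma}\label{gauss}
Let $q$ be the sum of $\frac12Q$ and a continuous affine function on $L^2$. If $\lambda_1(Q)<1$, then
$$\EE\,e^{q(h)}\le C\prod_j(1-\lambda_j(Q))^{-1/2}\,\exp\sup_{v\in\HH}\bigl(q(v)-\tfrac12\|v\|^2\bigr).$$
\end{lemma}

\begin{proof}
Mollify $h$, and then project it orthogonally in $\HH$ to a finite-dimensional subspace. Both operations contract $\|\cdot\|$, so they preserve the bound of Lemma \ref{sub}. Restricting $Q$ does not increase the $\lambda_j$. By Fatou's lemma it therefore suffices to treat a random vector $h$ in a Euclidean space with $\EE\,e^{(v,h)}\le Ce^{\|v\|^2/2}$.

Let the supremum $q_0$ be attained at $v_0$. Then
$$q(h)=q_0+(v_0,h)-\tfrac12\|v_0\|^2+\tfrac12Q(h-v_0).$$
Let $\gamma$ be a centered Gaussian vector whose covariance is the positive part $Q_+$ of $Q$. Then $e^{Q(h-v_0)/2}\le\EE_\gamma e^{(\gamma,h-v_0)}$. Averaging over $h$ first, we get
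$$\EE\,e^{q(h)}\le Ce^{q_0}\,\EE_\gamma e^{\|\gamma\|^2/2}=Ce^{q_0}\det(1-Q_+)^{-1/2}.\qedhere$$
\end{proof}

\section{A change of variables}

For $\eps=\pm$, let $\mu_\eps$ be the restriction of $\mu/\sigma_\eps$ to $S_\eps$. Let $T_\eps:(-1,1)\to S_\eps$ be the increasing map that carries $\omega$ to $\mu_\eps$. On the corresponding copy of $\R$ put $X(\xi)=T_\eps(\tanh(\xi/2))$. Changes of variables of this kind are used in \cite{Sh,CJV}. Ours is singular at the endpoints, and the intervals may shrink or collide. Nevertheless it obeys uniform bounds in the coordinate $\xi$.

\begin{lemma}\label{reg}
Each derivative of $\log X'$ of positive order is bounded, uniformly in $\sigma$ and $a$. On $S_\eps$ we have
$$\log\mu(X(\xi))=\log(\sigma_\eps/|S_\eps|)+O(1+|\xi|),$$
and the distance from $X(\xi)$ to the nearer endpoint is $\asymp X'(\xi)\le C|S_\eps|e^{-c|\xi|}$. The density $\mu_\eps$ is at most $C$ times the arcsine density of $S_\eps$, and $S_\eps\subset[-C/\sigma_\eps,C/\sigma_\eps]$.
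\end{lemma}

\begin{proof}
Write $S_\eps=[e,e']$ and $\eta=\log\frac{x-e}{e'-x}$. The function $i(G-V'|_{S_\eps})/\pi$ has positive real part on the upper half plane, and equals $\mu$ on $S_\eps$. By reflection, $\log\mu$ extends to a holomorphic map from the strip $|\im\eta|<\pi$ to the strip $|\im|<\pi/2$. On the real axis the Schwarz--Pick lemma gives $|\partial_\eta\log\mu|\le\frac12$, and the higher derivatives are bounded as well.

The density of $\mu_\eps$ in the coordinate $\eta$ is $p(\eta)=\mu_\eps|S_\eps|/(4\cosh^2(\eta/2))$. It satisfies $|(\log p)'+\tanh(\eta/2)|\le\frac12$. So $p(0)\asymp1$, and $p$ is comparable to the smaller of its two tail masses. The same is true of the density $p_0(\xi)=1/(2\pi\cosh(\xi/2))$ of $\omega$. Since $T_\eps$ matches the tail masses, $d\eta/d\xi=p_0(\xi)/p(\eta)\asymp1$ and $\eta(0)=O(1)$. Differentiating this equation repeatedly bounds all derivatives of $\log(d\eta/d\xi)$. Together with $X'=(d\eta/d\xi)|S_\eps|/(4\cosh^2(\eta/2))$ this gives all claims but the last. For that one, note that the outer half of $S_\eps$ has $\mu$-mass at least $c\sigma_\eps$, while $\mu(|x|)\le2\mu(V)=1$.
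\end{proof}

Let $\Lambda(\xi,\xi')=\log|X(\xi)-X(\xi')|$ if $\xi$ and $\xi'$ lie on different copies of $\R$. On the same copy let it be $\log|(X(\xi)-X(\xi'))/(u-u')|$, which equals $\log T_\eps'(u)$ on the diagonal. Let $K$ be the quadratic form with kernel
$$\partial_\xi\partial_{\xi'}\Lambda=\frac{X'(\xi)X'(\xi')}{(X(\xi)-X(\xi'))^2}-\frac{\mathbf 1_{\text{same copy}}}{4\sinh^2((\xi-\xi')/2)}.$$
Integration by parts gives
\begin{equation}\label{K}
K(v)=\|v\|^2-\En(X_*dv)\qquad(v\in C_c^\infty).
\end{equation}
For an integer $L\ge1$, let $v_L$ be $v$ multiplied by the indicator of $|\xi|\le L$.

\begin{lemma}\label{trace}
The form $K$ has norm $O(1)$ on $L^2$, and $v\mapsto K(v_L)$ has trace norm $O(L)$. For a suitable constant $C_0$, the form
$$Q(v)=K(v)-n^{-3}|v|^2-C_0n^3|v-v_L|^2$$
satisfies $\lambda_1(Q)<1$ and $-\sum_j\log(1-\lambda_j(Q))=O(L+\log n)$.
\end{lemma}

\begin{proof}
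Cut the kernel into blocks by a smooth partition of unity in each variable, formed by the integer translates of one function. Near the diagonal, $\Lambda$ has bounded derivatives by Lemma \ref{reg}. So the blocks there have bounded $C^3$-norm.

If $|\xi-\xi'|\ge1$, or if the copies differ, then $|X(\xi)-X(\xi')|\ge c(X'(\xi)+X'(\xi'))$. Hence the logarithms of both terms of the kernel have bounded derivatives there. The $C^3$-norm of such a block is then at most a constant times the integral of the two terms over it. Their integrals over all such $\xi'$ are bounded, since $\int_{|x|\ge cX'}X'x^{-2}dx=2/c$.

Thus the $C^3$-norms of the blocks in any row have bounded sum. By expansion in a Fourier series, the trace norm of a block is at most a constant times its $C^3$-norm. Schur's test now bounds $K$, and summing over $O(L)$ rows bounds the trace norm.

Since $|K(v)-K(v_L)|\le C|v||v-v_L|$, we can choose $C_0\ge1$ with $Q(v)\le K(v_L)$. As $|v|\le\|v\|$, this gives $\sum\lambda_j(Q)=O(L)$.

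It remains to keep the $\lambda_j$ away from $1$. Let $J(v)$ be the integral of $(v(\xi)-v(\xi'))^2/(\xi-\xi')^2$ over the pairs on the same copy with $|\xi-\xi'|\le1$. Then $\|v\|^2\le C(J(v)+|v|^2)$. By \eqref{energy}, \eqref{K} and Lemma \ref{reg},
$$\|v\|^2-Q(v)\ge cJ(v)+n^{-3}|v|^2+|v-v_L|^2 .$$
So $1-\lambda_1\ge cn^{-3}$. For $1\le j\le L$, cut each copy of $[-L,L]$ into $j$ equal intervals. If $v$ has mean zero on all of them, then $|v_L|^2\le C(L/j)^2J(v)$. This follows from the discrete Poincar\'e inequality for the averages of $v$ over consecutive subintervals of length between $\frac14$ and $\frac12$. Hence $1-\lambda_{2j+1}\ge c(j/L)^2$. The indices up to $2L+2$ therefore contribute $O(\log n)+2\sum_{j\le L}\log(CL^2/j^2)=O(L+\log n)$. For the others, $-\log(1-\lambda_j)\le C\lambda_j$.
\end{proof}

\section{The proof of the asymptotic formula}

Define
$$Y_s=\int_{W_s}\exp\Bigl(-\tfrac12\En\bigl({\textstyle\sum}[x_i]-n\mu\bigr)-n\sum\zeta(x_i)\Bigr)dx,\qquad
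M=\frac n2\Bigl(\log\frac{4e}n-\int\mu\log\mu\Bigr).$$
Expanding the energy shows that the integrand is
\begin{equation}\label{integrand}
\Delta(x)\,e^{-n\sum V(x_i)}\cdot\exp\bigl(\tfrac12n^2\mu(U)-n(s\ell_-+r\ell_+)\bigr).
\end{equation}

\begin{proposition}\label{Y}
Suppose that $a,b,\sigma_-,\sigma_+\ge n^{-2}$. Then $Y_s\le n^Ce^M$ for all $0\le s\le n$, and $Y_s\ge n^{-C}e^M$ if $|s-\sigma n|\le1$.
\end{proposition}

\begin{proof}
\emph{Truncation.} By Proposition \ref{eq}(5) and Lemma \ref{reg}, the lengths $|S_\pm|$ and the diameter of $S$ are $n^{O(1)}$. Take $L=\lceil C_1\log n\rceil$ with $C_1$ a large constant. Then every point of $S$ at distance at least $n^{-10}$ from the endpoints of $S_\pm$ has $|\xi|\le L$. Next take $C_2\ge2$ such that $n^{-C_2}\le\mu(X(\xi))\le n^{C_2}$ for $|\xi|\le L$.

On $S$ the density $\mu$ agrees with the function
$$\frac1\pi\min\Bigl(\Bigl|G+\frac1{2a}\Bigr|,\Bigl|G-\frac1{2b}\Bigr|\Bigr),$$
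which is defined on all of $\C\setminus\{0\}$. Truncate it below at $n^{-C_2}$ and above at $n^{C_2}$, and write the result as $e^{-2f}$. Then $f$ is constant near the endpoints and Lipschitz on $\C$. Since $G$ is injective, we may estimate the Dirichlet integral of $f$ in the $G$-plane, where $\nabla f$ is supported on two annuli. Using also Lemma \ref{reg} for $|\xi|>L$, we obtain
\begin{equation}\label{f}
\int_\C|\nabla f|^2=O(\log n),\qquad n\mu(f)=-\frac n2\int\mu\log\mu+O(1).
\end{equation}

\emph{Reduction to the model.} Fix distinct points $z_1,\dots,z_p\in\R\setminus S$, and $k_\pm$ with $k_-+k_++p=n$. Let $Y(k,z)$ be the integral of the integrand of $Y_s$ over the remaining $n-p$ ordered points, when $k_\eps$ of them lie in the part $|\xi|\le L$ of $S_\eps$. Substitute $x_i=T_\eps(u_i)$, and let $\Omega$ be the event that all $|\xi_i|\le L$. With
$$\tau=\sum_\eps(k_\eps-n\sigma_\eps)\mu_\eps,\qquad\beta=\sum_j[z_j],$$
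the measure in the definition of $Y_s$ is $X_*dh+\tau+\beta$.

The function $h$ decays exponentially and $\Lambda$ grows at most linearly. So we may integrate by parts, and removing the diagonal gives
$$\En(X_*dh)=\En(\nu_-)+\En(\nu_+)-K(h)+\sum\log T_\eps'(u_i).$$
Here $e^{-\En(\nu_\eps)/2}=2^{k_\eps^2/2}\Delta(u)$, because the potential of $\omega$ is $-\log2$. Together with the Jacobian, each point carries the factor $T_\eps'(u_i)^{1/2}$, which equals $(\sigma_\eps\omega(u_i))^{1/2}e^{f(x_i)}$ on $\Omega$. Therefore
$$Y(k,z)=\Bigl(e^{n\mu(f)}\prod_\eps\sigma_\eps^{k_\eps/2}c_{k_\eps}\Bigr)\,e^{-n\sum\zeta(z_j)}\ \EE\bigl(\mathbf 1_\Omega\,e^{q(h)}\bigr),$$
where
$$q(v)=\tfrac12K(v)-\En(X_*dv,\tau+\beta)-\tfrac12\En(\tau+\beta)+(X_*dv+\tau)(f).$$
By \eqref{ck}, $\sigma_\eps^{k/2}c_k\asymp(4/n)^{k/2}((n\sigma_\eps)^k/k!)^{1/2}$. So by \eqref{f} the first factor of $Y(k,z)$ is at most $Cn^{p/2}e^M$. It is at least $n^{-C}e^M$ if $p=0$ and $|k_\eps-n\sigma_\eps|\le1$.

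The linear part of $q$ is continuous on $L^2$; in checking this, constants may depend on all the data. At distance $d$ from the endpoints, $\mu=O(d^{-1/2})$ and $\mu'=O(d^{-3/2})$ by the proof of Lemma \ref{reg}. So the potential of $\tau+\beta$ has derivative $O(d^{-1/2})$ on $S$, while $X'\asymp d$ decays exponentially in $\xi$.

On $\Omega$ we have $|h(\xi)|\le n$ everywhere, and $|h(\xi)|\le Cne^{-|\xi|/2}$ for $|\xi|>L$. Hence, with $Q$ as in Lemma \ref{trace},
\begin{equation}\label{same}
K(h)=K(h_L)+O(1)=Q(h)+O(1)\quad\text{on }\Omega.
\end{equation}

\emph{The lower bound.} Take $p=0$, $k_-=s$ and $k_+=r$. If some $\xi_i>L$, then $h\le-\frac12$ on the corresponding copy of $[L/2,L]$. By Lemma \ref{sub} with $\varphi=-\frac12\mathbf 1_{[L/2,L]}$, this has probability at most $Ce^{-L/16}$. The same holds at the other end. So $\Omega$ has probability at least $\frac34$ for large $C_1$.

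The arcsine bound in Lemma \ref{reg} gives $\En(\tau)\le\En(\mu_--\mu_+)=O(\log n)$. Also $\En(X_*dv)\le C\|v\|^2$ by \eqref{K}. So by \eqref{energy} and \eqref{f}, the constant term of $q$ is $O(\log n)$, and its linear part has dual norm $O(\sqrt{\log n})$. Lemma \ref{sub} implies $\EE\langle\varphi,h\rangle^2\le C\|\varphi\|_*^2$. Applied to eigenvectors, this bounds $\EE|K(h_L)|$ by a constant times the trace norm, which is $O(L)$. By \eqref{same} and Markov's inequality, with probability at least $\frac12$ both $\Omega$ and $q(h)\ge-C\log n$ hold. This proves the lower bound.

\emph{The upper bound.} We first discard some configurations. Normalize \eqref{integrand} to a probability density, and label the points on each half line at random. Given the other points, a point has a density $|P(x)|e^{-\kappa|x|/2}$ on its half line, with $\deg P<n$ and $\kappa\le n^3$. The orthonormal Laguerre functions are bounded by $1$. So $F=Pe^{-\kappa|x|/2}$ satisfies $\sup F^2\le n\kappa\int F^2\le n\kappa\sup|F|$, and the density is at most $n^4$. The probability that some point is within $n^{-10}$ of an endpoint is thus at most $8n^{-5}\le\frac14$. By homogeneity $n\sum V(x_i)$ has mean $N$, so some $|x_i|$ exceeds $6n$ with probability at most $\frac14$. Let $d(z)$ be the distance from $z$ to $S$, and put $E=\{z\in[-6n,6n]:d(z)\ge n^{-10}\}$. We have shown that
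\begin{equation}\label{sum}
Y_s\le2\sum_{k_-+k_++p=n}\frac1{p!}\int_{E^p}Y(k,z)\,dz .
\end{equation}

By \eqref{same} and Lemmas \ref{gauss} and \ref{trace}, and since $Q\le K$,
$$\EE(\mathbf 1_\Omega e^{q(h)})\le n^C\exp\sup_{v\in C_c^\infty}\bigl(q(v)-\tfrac12\|v\|^2\bigr).$$
Put $\alpha=X_*dv+\tau$, a measure of mass $-p$ on $S$. By \eqref{K},
$$q(v)-\tfrac12\|v\|^2=-\tfrac12\En(\alpha+\beta)+\alpha(f).$$
Let $\gamma_j$ be the uniform probability measure on the circle of radius $d(z_j)/2$ about $z_j$. Replacing each $[z_j]$ by $\gamma_j$ preserves the mutual energies with $\alpha$, and does not increase those among the $z_j$. It adds the terms $\En(\gamma_j)=-\log(d(z_j)/2)$. Applying \eqref{energy} and \eqref{f} to $\alpha+\sum\gamma_j$, we get
$$-\tfrac12\En(\alpha+\beta)+\alpha(f)\le C\log n-\sum_j\Bigl(\gamma_j(f)+\tfrac12\log\frac{d(z_j)}2\Bigr).$$
The function $G-V'(z_j)$ is injective and has no zero on the disc of radius $d(z_j)$ about $z_j$. By Koebe's theorems it is at most $9|\zeta'(z_j)|$ in absolute value on the circle. So $e^{-2\gamma_j(f)}\le3|\zeta'(z_j)|+n^{-2}$. Altogether
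$$Y(k,z)\le n^Ce^M\prod_j\chi(z_j),\qquad\chi=C\Bigl(\frac{n|\zeta'|+1/n}{d}\Bigr)^{1/2}e^{-n\zeta}.$$
Now $\zeta$ is positive and monotone on each of the at most three components of $\R\setminus S$. Hence
$$\int_E\chi\le C\int_E\Bigl(n|\zeta'|e^{-n\zeta}+\frac1n+\frac1d\Bigr)=O(\log n).$$
So \eqref{sum} gives $Y_s\le n^Ce^M\sum_p(C\log n)^p/p!$, which is the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sigma=s/n$ or $\sigma=a$. By Proposition \ref{eq}, $s\ell_-+r\ell_+=n(\log A-1)$ and $\mu(U)=\log A-\frac12$. Replace $x$ by $nx$ in Proposition \ref{int}, and use \eqref{integrand} together with
$$\sum_{j<n}\log j!=\tfrac12n^2\log n-\tfrac34n^2+\tfrac12n\log2\pi+O(\log n).$$
The result is
\begin{equation}\label{final}
D_r=n^{O(1)}A(\sigma,a)^{n^2/2}B(\sigma,a)^{n/2}\,e^{-M}Y_s .
\end{equation}
Take $\sigma=s/n$, and apply Proposition \ref{Y} and Lemma \ref{lc}.
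\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\sigma=a$ in \eqref{final} and sum over $r$. For $a,b\ge n^{-2}$, Proposition \ref{Y} gives
$$\sum_rD_r=n^{O(1)}A(a,a)^{n^2/2}B(a,a)^{n/2}.$$
At $a=\frac12$, multiplication by $2^N$ gives (1).

By \cite[Section 3]{MMMSV} we have $n\phi(n,m)=\sum_r(n-r)\delta(m,n,r)$, and $\phi(n,m)=L_1^{N-m}L_{n-1}^{m-1}$ for two nef classes on the variety of complete quadrics. The first formula shows that $\phi(n,m)\le\sum_r\delta(m,n,r)\le n\phi(n,m)$ for $m\ge1$. The remaining term $b^N$ of $\sum_rD_r$ is at most $n^2ab^{N-1}$. So $\sum_m\phi(n,m)a^mb^{N-m}=n^{O(1)}\sum_rD_r$. The second formula shows that $\phi(n,m)$ is log-concave in $m$. This sequence begins with $1,n-1$ and ends with $n-1,1$, so (2) follows as in Lemma \ref{lc}.
\end{proof}

\begin{example}
For $n=3$ the entries in Theorem \ref{pf} are
$$\begin{array}{ll}
\Psi_{0,1}=1+uv,&\Psi_{2,3}=3(1+u^2v^5)-8u(v^2+v^3),\\
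\Psi_{0,2}=2(1-uv^2),&\Psi_{1,3}=3(1-u^2v^4)+4u(v-v^3),\\
\Psi_{0,3}=4(1+uv^3),&\Psi_{1,2}=1+u^2v^3+2u(v+v^2).
\end{array}$$
Their Pfaffian is $1+u(3v+6v^2+4v^3)+u^2(4v^3+6v^4+3v^5)+u^3v^6$.
\end{example}

\begin{example}
We compare the sum of all degrees with the expression in Corollary \ref{cor}(1), taken without its polynomial factor.
$$\begin{array}{ccccc}
n&2&3&4&5\\
\sum_{m,r}\delta(m,n,r)&6&28&204&2328\\
\text{estimate}&5.4&24.7&177.5&2003.7
\end{array}$$
For $n=20$ the estimate is about $4.2\cdot10^{42}$. The single term $\delta(105,20,10)$, computed in \cite{BR}, is about $1.7\cdot10^{41}$.
\end{example}

\end{document}
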